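# A short construction of Konno's gauge-theoretic characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno constructed characteristic classes of 4-manifold bundles from the Seiberg–Witten and anti-self-duality equations, using a theory of virtual neighbourhoods for families. We obtain these classes from Thom's construction of the Euler class. The pair $(\mathbb R^n,\mathbb R^n\setminus 0)$ is replaced by the pair (all parameters, parameters with no solution). All the analysis is classical and takes place on one fixed manifold.

## 1. Introduction

Throughout, $X$ is a closed, connected, oriented smooth 4-manifold, $n\ge 0$, and $b^+(X)\ge n+2$. We fix one of the following.

- **SW case.** An isomorphism class $\mathfrak s$ of spin$^c$ structures with $\frac14(c_1(\mathfrak s)^2-2\chi(X)-3\,\mathrm{sign}(X))=-n$.
- **ASD case.** An isomorphism class $\mathfrak P$ of $SO(3)$-bundles $P$ with $w_2(P)\neq0$ and $-2p_1(P)-3(1-b_1+b^+)=-n$.

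Let $G=\mathrm{Diff}(X,\mathfrak s)$ or $\mathrm{Diff}(X,\mathfrak P)$ be the group of orientation-preserving diffeomorphisms that preserve this class.

### Previous work

Following a proposal of Donaldson [D96], Konno [K, Theorem 1.1] constructed classes in $H^n(BG;\mathbb Z/2)$, together with integral versions, by counting solutions in $n$-parameter families. His proof has three stages.

1. Configuration spaces are glued over the base by a cocycle condition modulo gauge, an idea of Nakamura [K, §4].
2. Because the base is not a manifold, Ruan's virtual neighbourhoods are extended to families. This involves relative Euler classes, integration along the fibres of maps that are not bundles, and invariance and naturality theorems [K, §5].
3. A cellular cochain is built and shown to be closed, independent of choices up to coboundary, and functorial [K, §6].

The later classes of Konno–Lin [KL] and the recent survey [K26, §2.4] follow the same cell-by-cell scheme. I know of no shorter construction. At the end of [K, §6], Konno considers avoiding virtual neighbourhoods, and leaves this open except over $\mathbb Q$.

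### Statement

Let $o$ be an orientation of the moduli spaces, that is, of the determinant line. In the SW case this is a homology orientation $\mathcal O$. Let $\epsilon:G\to\{\pm1\}$ record the action on $o$. Let $R$ be either $\mathbb Z/2$ or the $G$-module $\mathbb Z_\epsilon$.

In the ASD case, let $P_\ell$, for $\ell\ge0$, be the bundle with $w_2(P_\ell)=w_2(P)$ and $p_1(P_\ell)=p_1(P)+4\ell$. We make explicit the condition under which generic families avoid flat and reducible connections.

> **(W)** No $P_\ell$ carries a flat connection. If a real line bundle $\lambda\subset\mathrm{ad}\,P_\ell$ is parallel for a connection that is ASD for some metric, then $b^+(X;\lambda)\ge n+2$.

For simply connected $X$, (W) follows from $w_2\ne0$ and $b^+\ge n+2$.

**Theorem.** *In the SW case, and in the ASD case under (W), there is a unique natural assignment of a class $e(Q)\in H^n(B;R)$ to each principal $G$-bundle $Q$ over a space $B$, with the following property.*

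$(*)$ *If $B$ is a CW complex, then for every regular section (see §4) the cochain that counts the solutions over each $n$-cell is a cocycle representing $e(Q)$.*

*The assignment depends only on $(X,\mathfrak s)$ or $(X,\mathfrak P)$, and on $o$ when $R=\mathbb Z_\epsilon$.*

The universal bundles give Konno's classes
$$\mathbb{SW}(X,\mathfrak s),\ \mathbb D(X,\mathfrak P)\in H^n(BG;\mathbb Z/2),\qquad \mathbb{SW}(X,\mathfrak s,o),\ \mathbb D(X,\mathfrak P,o)\in H^n(B\ker\epsilon;\mathbb Z).$$

**Scope.** In the SW case $\ker\epsilon=\mathrm{Diff}(X,\mathfrak s,\mathcal O)$, and we recover Konno's statement exactly. In the ASD case our statement differs from the one in [K] in two places. Section 5 shows that the construction in [K] needs correcting in both.

- Condition (W) is not stated in [K], although its consequences are used. Without it the construction in [K] can be undefined. I do not claim a class on $BG$ when (W) fails.
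- The integral class requires preserving $o$, not merely a homology orientation. With a homology orientation alone, no integral class computing the signed count exists in general.

### What is new

Let $\Pi$ be the contractible space of parameters on $X$, and let $U\subset\Pi$ be the set of parameters with no solution. We show that $H_k(\Pi,U)=0$ for $k<n$, and that counting solutions is a $G$-equivariant homomorphism $H_n(\Pi,U)\to R$. Hence every associated bundle with fibre $(\Pi,U)$ has a Thom class, and $e(Q)$ is the corresponding Euler class.

This removes stages 1 and 2, because we never do analysis over $B$ and only lift one diffeomorphism at a time. It removes the verifications of stage 3, because the definition involves no choices. It also extends the integral classes to all of $BG$, with twisted coefficients.

Counting over chains whose boundary has no solutions is due to Kronheimer [Kr]. The use of a single diffeomorphism acting on moduli spaces comes from Ruberman [R]. Konno motivates his construction by analogy with the Euler class and obstruction theory. Our contribution is to make that analogy literal.

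## 2. Standard facts

In the ASD case let $\Pi=\mathrm{Met}(X)$. A *solution of level $\ell$* for $g\in\Pi$ is a $g$-ASD connection on $P_\ell$. Only finitely many levels occur, since a solution forces $p_1(P_\ell)\le0$.

In the SW case let $\Pi=\mathrm{Met}(X)\times\Omega^2(X)$. A *solution* for $(g,\eta)$ is a pair $(A,\Phi)$ with
$$D_A\Phi=0,\qquad F_A^++i\eta^+=q(\Phi),$$
where $q$ is the usual quadratic map. All SW solutions have level $0$.

As usual, the bundles $\Lambda^+$ and the spinor bundles for different metrics are identified using the positive isometry between the metrics. The gauge group is the full automorphism group of the bundle or spin$^c$ structure. *Irreducible* means having trivial stabilizer.

With the $C^\infty$ topology, $\Pi$ is a convex open subset of a separable Fréchet space $V$ of tensors. The group $G$ acts continuously and linearly on $V$. We use four classical facts about the fixed manifold $X$.

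**(F1) Fredholm theory** [DK, §4.2; M, Ch. 4]. In Sobolev completions, the irreducible configurations of level $\ell$ modulo gauge form a connected separable Hilbert manifold $\mathcal B^*_\ell$. The equation is a section of a Hilbert bundle over it, depending smoothly on the parameter. At solutions it is Fredholm of index $-n-8\ell$.

**(F2) Compactness** [DK, §§4.4, 9.1; M, Chs. 5–6]. Suppose $p_i\to p$ in $\Pi$ and $x_i$ is a solution of level $\ell$ for $p_i$. Then either a subsequence converges modulo gauge to a solution for $p$, or $p$ has a solution of level greater than $\ell$.

**(F3) Surjectivity** [M, Ch. 6; FU, Ch. 3; DK, §4.3; KM, §2(i)]. At an irreducible SW solution, and at an ASD connection with holonomy $SO(3)$, the linearized equation is onto once variations of the parameter are included.

**(F4) Orientability** [M, Ch. 6; D87; JTU, Theorem 4.6]. The determinant line over $\Pi\times\mathcal B^*_0$ is orientable. In the SW case its orientations correspond naturally to homology orientations. This fact is needed only for integer coefficients.

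Each $f\in G$ lifts to an isomorphism of $P_\ell$, or of the spin$^c$ structure, uniquely up to gauge. So $f$ carries the equation for $p$ to the equation for $fp$. By connectedness it multiplies $o$ by a sign $\epsilon(f)$. Isotopies lift too, so $\epsilon$ is a character of $\pi_0G$.

Put
$$U=\{p\in\Pi : p\text{ has no solution of any level}\}.$$
This set is $G$-invariant, and it is open by (F2).

## 3. Counting on a fixed manifold

Call a smooth map $\sigma:N\to\Pi$ from a finite-dimensional manifold *regular* if every solution over it

- has level $0$ and is irreducible, and
- is transverse: the linearized equation, including the derivative along $N$, is onto.

Call a smooth simplex regular if its restriction to each open face, including the interior, is regular. By (F1), a regular map with $\dim N<n$ has image in $U$.

We achieve regularity by translation. Fix a continuous linear map $H\to V$ with dense image, where $H$ is a separable Hilbert space. For example, send an orthonormal basis to rapidly decreasing multiples of a dense sequence. For $v\in H$ write $\sigma^v(t)=\sigma(t)+v$.

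**Lemma 1.** *Let $k=\dim N\le n+1$, and let $\sigma:N\to\Pi$ be smooth, with image in a compact subset of $\Pi$. Then $\sigma^v$ is regular for a residual set of small $v$.*

*Proof.* Consider any Fredholm equation of index $d$, depending smoothly on $p\in\Pi$, whose linearization at every solution is onto once $p$ is allowed to vary. For fixed $p$ the cokernel is finite-dimensional, so variations from the dense image of $H$ suffice. The triples $(t,v,x)$, with $x$ a solution for $\sigma^v(t)$, therefore form a Hilbert manifold. Its projection to $H$ is Fredholm of index $k+d$.

By the Sard–Smale theorem [S], the regular values $v$ are residual. For these, all solutions over $\sigma^v$ are transverse, and there are none if $k+d<0$. We apply this to the following countable list of equations.

*Irreducible solutions.* In the ASD case no solution is flat, by (W). The identity component of the holonomy is thus $SO(2)$ or $SO(3)$. In the first case the holonomy preserves an axis, and rotation by $\pi$ about it stabilizes the connection. So (F3) applies to every irreducible solution, in both theories. For $\ell\ge1$ we have $k-n-8\ell<0$, so only level $0$ survives.

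*Reducible solutions.* Let $\lambda$ be a real line bundle with its flat orthogonal connection. On exact $\lambda$-valued 2-forms, the map $\beta\mapsto\beta^+$ is injective, by Stokes' theorem. By Hodge theory its cokernel is the space of self-dual harmonic forms. So, in Sobolev completions, it is Fredholm of index $-b^+(X;\lambda)$.

A reducible SW solution gives an exact real form $\beta$ with
$$(\omega_0+\beta+\eta)^+=0,$$
where $i\omega_0$ is the curvature of a fixed connection. Varying $\eta$ makes the linearization onto. The index is $-b^+(X)$.

A reducible ASD solution has a parallel axis $\lambda\subset\mathrm{ad}\,P_\ell$, and its curvature is a nonzero closed anti-self-dual $\lambda$-valued form. Its class $a\in H^2(X;\lambda)$ is nonzero, and is a fixed multiple of the twisted Euler class of $\lambda^\perp$. So only countably many pairs $(\lambda,a)$ occur. For each, fix a closed representative $\omega_0$ of $a$ and consider the equation
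$$(\omega_0+\beta)^+=0,\qquad\beta\text{ exact}.$$
It has index $-b^+(X;\lambda)$. Let $\omega=\omega_0+\beta$ be a solution. A variation of the metric tilts $\Lambda^-$ by an arbitrary bundle map $m:\Lambda^-\to\Lambda^+$, and changes $\omega^+$ by $-m(\omega)$ to first order. A self-dual harmonic form orthogonal to every $m(\omega)$ vanishes on the nonempty open set where $\omega\neq0$. By unique continuation it is zero. So the linearization is onto.

In both reducible cases the index is at most $-(n+2)$, so $k+d<0$. ∎

For a regular simplex $\sigma$, let $M(\sigma)$ be the space of pairs $(t,[x])$ with $x$ a solution for $\sigma(t)$. It is compact by (F2), since there are no solutions of positive level.

If $\sigma$ is an $n$-simplex, then $M(\sigma)$ is a finite set lying over the interior. Let $\#\sigma\in R$ be its cardinality, counted mod 2 or with the signs given by $o$. Extend $\#$ linearly to *regular chains*, meaning integer combinations of regular simplices. Simplices in $U$ are regular and have count zero.

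**Lemma 2.** *Let $\sigma$ be a regular $n$-simplex and $w$ a regular $(n+1)$-simplex.*

1. *For all small $v$, the simplex $\sigma^v$ is regular and $\#\sigma^v=\#\sigma$.*
2. *$\#\partial w=0$.*
3. *For $f\in G$, the simplex $f\sigma$ is regular and $\#(f\sigma)=\epsilon(f)\,\#\sigma$.*

*Proof.* (1) By the implicit function theorem, each point of $M(\sigma)$ has a neighbourhood containing exactly one solution over $\sigma^v$ for all small $v$. This solution is transverse and has the same sign. Suppose there were further solutions for a sequence $v_i\to0$. By (F2), they would produce either a solution of positive level over $\sigma$, or a point of $M(\sigma)$ outside these neighbourhoods. Both are impossible.

(2) There are no solutions over faces of dimension less than $n$. So $M(w)$ is a compact 1-manifold, oriented by $o$, whose boundary consists of the moduli spaces over the $n$-faces. The boundary points of such a manifold sum to zero.

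(3) A lift of $f$ identifies the two families of equations, and multiplies orientations by $\epsilon(f)$. ∎

**Proposition 3.** *We have $H_k(\Pi,U;\mathbb Z)=0$ for $k<n$. There is a unique homomorphism*
$$c:H_n(\Pi,U;\mathbb Z)\to R$$
*with $c[z]=\#z$ for every regular relative cycle $z$. It is $G$-equivariant.*

*Proof.* Smooth chains compute the homology of open subsets of $V$: subdivide until each simplex lies in a convex open subset, and straighten linearly.

Let $z$ be a smooth relative cycle of degree $k\le n$. The support of $\partial z$ is compact and $U$ is open. So for small $v$ the homotopy $z^{tv}$, $0\le t\le 1$, keeps the boundary in $U$, and $[z^v]=[z]$. By Lemma 1, applied to the finitely many faces, we can choose $v$ so that $z^v$ is regular. If $k<n$, then $z^v$ lies in $U$, so $[z]=0$.

In degree $n$, we have just shown that every class has a regular representative. It remains to show that $\#z=0$ whenever $z$ is regular and $z=\partial w+u$, with $u$ a chain in $U$. Choose a small $v$ for which $w^v$ is regular and $u^v$ lies in $U$. By Lemma 2(1) and (2),
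$$\#z=\#z^v=\#\partial w^v+\#u^v=0.$$
Equivariance is Lemma 2(3). ∎

## 4. Proof of the Theorem

**Definition of the class.** For a principal $G$-bundle $Q\to B$, put
$$\Pi_Q=Q\times_G\Pi,\qquad U_Q=Q\times_GU.$$
The $G$-module $R$ defines a coefficient system on $B$, and by pullback on $\Pi_Q$.

By Proposition 3 and the universal coefficient theorem, $H^j(\Pi,U;R)=0$ for $j<n$, and $c$ is a $G$-invariant element of
$$H^n(\Pi,U;R)=\mathrm{Hom}(H_n(\Pi,U),R).$$
The Serre spectral sequence of the bundle pair,
$$E_2^{i,j}=H^i\big(B;\mathcal H^j(\Pi,U;R)\big)\ \Longrightarrow\ H^{i+j}(\Pi_Q,U_Q;R),$$
vanishes in the rows $j<n$. So restriction to fibres is an isomorphism $H^n(\Pi_Q,U_Q;R)\cong E_2^{0,n}$. There is therefore a unique *Thom class*
$$\tau_Q\in H^n(\Pi_Q,U_Q;R)$$
restricting to $c$ on every fibre.

Since $\Pi$ is contractible, $\Pi_Q\to B$ is a weak homotopy equivalence. Define $e(Q)$ to be the image of $\tau_Q$ under
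$$H^n(\Pi_Q,U_Q;R)\longrightarrow H^n(\Pi_Q;R)\cong H^n(B;R).$$

Uniqueness of $\tau_Q$ makes $e$ natural under pullback. The pair $(\Pi,U)$ and the homomorphism $c$ depend only on the data named in the Theorem, so the same holds for $e$. This completes the construction. It remains to check that $e$ counts solutions.

**Regular sections.** A *regular disc* is a continuous map $p:(D^n,\partial D^n)\to(\Pi,U)$ that is smooth and regular in the interior. By (F2) it has finitely many solutions. Let $\#p$ be their count. By excision, $[p]\in H_n(\Pi,U)$ is represented by the restrictions of $p$ to small disjoint simplices around the points of $p^{-1}(\Pi\setminus U)$. Hence
$$c[p]=\#p.\tag{1}$$

Let $B$ be a CW complex. A *regular section* is a section of $\Pi_Q$ over $B^{(n)}$ that maps $B^{(n-1)}$ into $U_Q$ and is a regular disc over each $n$-cell, in some trivialization of the pullback of $Q$ to $D^n$.

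Regular sections exist, by induction over cells. Suppose $k\le n$ and $p:\partial D^k\to U$ is given. Extend $p$ to a map $D^k\to\Pi$ that is smooth in the interior. The Poisson integral does this, since averages of metrics are metrics. Choose a smooth cutoff $\rho$, supported in the interior and equal to $1$ on an open neighbourhood $N$ of the compact set $p^{-1}(\Pi\setminus U)$.

For small generic $v$, the map $p+\rho v$ is regular on $N$ by Lemma 1. It sends the compact set $D^k\setminus N$ into $U$. So it is a regular disc if $k=n$, and has image in $U$ if $k<n$.

**Property $(*)$.** Extend a regular section $s$ over $B$, using the contractibility of $\Pi$. The class
$$s^*\tau_Q\in H^n(B,B^{(n-1)};R)$$
maps to $e(Q)$ in $H^n(B;R)$. The displayed group is precisely the group of cellular $n$-cocycles.

Over an $n$-cell, the chosen trivialization identifies the pulled-back bundle pair with $D^n\times(\Pi,U)$. It identifies $\tau_Q$ with the pullback of $c$, and $s$ with a regular disc $p$. So the value of $s^*\tau_Q$ on the cell is $c[p]$, which equals $\#p$ by (1). This proves $(*)$.

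**Uniqueness.** Since regular sections exist, $(*)$ determines $e$ over CW complexes. Naturality and CW approximation determine it over all spaces. ∎

**Agreement with [K].** A regular section is an inductive section in the sense of [K, §6.1], with perturbation $\eta^+$ in the SW case. The virtual count of a transverse zero set is its ordinary count. So the cocycle in $(*)$ is Konno's, and the classes agree, given the same sign conventions. This comparison is not used in the proof above.

## 5. The two corrections in the ASD case

Nothing in this section is needed for the proof of the Theorem.

### Condition (W)

Condition (W) is necessary and sufficient for generic families of at most $n+1$ parameters to avoid flat and reducible solutions on all the $P_\ell$. Sufficiency is Lemma 1. For necessity, a flat connection is a solution for every metric. If there is a non-flat reducible solution with $k=b^+(X;\lambda)\le n+1$, the surjectivity proved in Lemma 1 gives a $k$-parameter family on which its equation is transverse. Every nearby family then has a reducible solution too.

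The condition holds well beyond the simply connected case.

- Its first half holds if $w_2(P)$ is nonzero on the universal cover, or if $4\nmid p_1(P)$.
- Its second half holds if $H^1(X;\mathbb Z/2)=0$, or if $b_1\le2$.

To see the last claim, note that twisting by $\lambda$ does not change the index of $d^*\oplus d^+$. For nontrivial $\lambda$ this gives $b^+(X;\lambda)\ge1-b_1+b^+$. The right side is at least $n+1$, and it is congruent to $n$ mod 2 by the dimension formula.

The hypothesis $w_2\ne0$ alone does not suffice for the construction in [K]. Take
$$X=(T^2\times\Sigma_2)\,\#\,(S^2\times S^2),\qquad \mathrm{ad}\,P=\lambda_1\oplus\lambda_2\oplus(\lambda_1\otimes\lambda_2).$$
Here $\Sigma_2$ has genus 2, and the classes $a_i=w_1(\lambda_i)$ come from a basis of $H^1(T^2;\mathbb Z/2)$. Then $w_2=a_1a_2\ne0$, $p_1=0$ and $b_1=b^+=6$. So $n=3$, and all the hypotheses stated in [K] hold.

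But $P$ is flat, so every metric has a solution. The construction in [K, §6.1] begins by choosing a metric with empty moduli space over each vertex. It therefore defines no class here.

### Orientations

Suppose $w_2(P)$ has an integral lift $y$. Donaldson's comparison of orientations ([D87, §3]; see [R, §2.1]) gives
$$\epsilon(f)=\alpha(f)\,(-1)^{((f^*y-y)/2)^2},$$
where $\alpha(f)$ is the action on homology orientations. If the intersection form is even, then $\ker\epsilon$ is the group $\mathrm{Diff}(X,\mathfrak P,\mathcal O)=\ker\alpha$ of [K]. In general it is not, and the difference matters.

Take $X=K3\,\#\,\mathbb{CP}^2\,\#\,2\overline{\mathbb{CP}}{}^2$. On $K3$ choose a bundle with nonzero degree-zero Donaldson invariant $D$ [DK, §9.1]. Glue it to $L\oplus\mathbb R$, where $c_1(L)$ is the sum of the standard generators $e_0,e_1,e_2$ of the other three summands. Then $n=1$.

Ruberman [R, Theorem 3.1] constructs $f\in G$ with $\alpha(f)=\epsilon(f)=1$ for which the signed count along a generic path from a metric $g$ to $f^*g$ is $-4D\ne0$.

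Let $h$ be the reflection in the first exceptional sphere. Then $\alpha(h)=1$ and $h^*y=y-2e_1$, so $\epsilon(h)=-1$. By Lemma 2(3), the count for $hfh^{-1}$ is $+4D$. Yet the mapping tori of $f$ and $hfh^{-1}$ are isomorphic as $\ker\alpha$-bundles. So no class in $H^1(B\ker\alpha;\mathbb Z)$ computes the signed count. One must use $\ker\epsilon$ or twisted coefficients, as in the Theorem.
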